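\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}

\begin{document}

\title[Local density of integers with a divisor in $(n,2n)$]{The local density of integers with a divisor in $(n,2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Graham asked how long an interval must be to ensure that at most a proportion $\eps$ of its integers have a divisor in $(n,2n)$. Let $Y$ be the required length when the position of the interval is arbitrary. We determine the order of $\log(Y/n)$ for all large $n$ and all $\eps\le 1/2$ for which $Y$ is finite. If $\eps$ is at least twice the density of these integers, then
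$\log(Y/n)\asymp \eps^{-1/\delta}(\log\frac1\eps)^{-3/(2\delta)}$, where $\delta=1-\frac{1+\log\log2}{\log 2}$. Closer to the density, the answer is governed by irregularities of Maier's type. We also show that every interval of length $n^{1+\eta}$ contains the expected number of such integers, up to a factor depending only on $\eta>0$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Take a large integer $n$ and mark every integer that has a divisor strictly between $n$ and $2n$. The marked integers are sparse on average, but they can cluster: the interval $(n,2n)$ contains nothing else. How long must an interval be before, wherever it lies, at most a proportion $\eps$ of it is marked?

This question was asked by Erd\H{o}s and Graham \cite[p.~89]{EG}, and is Problem 450 in Bloom's collection \cite{Bloom}. Their wording leaves the position of the interval unquantified, and we require the bound to hold in every position. Let $\cB$ be the set of marked integers. It is periodic, and we write $\rho=\rho_n$ for its density. For integers $x$ and $y\ge1$ put
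\[
N(x,y)=|\cB\cap(x,x+y]|,\qquad M(y)=\max_{x\in\Z}N(x,y).
\]
Let $Y(\eps,n)$ be the least positive integer such that $M(y)\le\eps y$ for all $y\ge Y(\eps,n)$. Throughout, $n$ is larger than a suitable absolute constant, $p$ denotes a prime, and the constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript indicates otherwise.

The case $x=0$ is classical. Following work of Besicovitch \cite{Bes}, Erd\H{o}s \cite{Erdos} and Tenenbaum \cite{Ten}, Ford \cite[Corollary 2]{Ford} proved that\footnote{Ford treats divisors in $(n,cn]$ for any fixed $c>1$. The cases $c=3/2$ and $c=2$ give the statement for our open interval.}
\begin{equation}\label{ford}
\rho\asymp F(n),\qquad N(0,y)\asymp yF\big(\min(n,y/n)\big)\quad(y\ge16n),
\end{equation}
where
\[
F(t)=(\log t)^{-\delta}(\log\log t)^{-3/2},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots.
\]
His short interval theorem \cite[Theorem 2]{Ford} gives $N(x,y)\asymp\rho y$ when $x\ge n^2$ and $x/(\log n)^{9}\le y\le x$, and he remarks that the range can be widened considerably. For the present problem, however, $x$ may be exponentially large in $y$, so we need estimates that do not involve its size at all.

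The mean of $N(x,y)$ over a period is $\rho y$, so $M(y)>\rho y$ whenever $\rho y$ is not an integer. Together with periodicity, this shows that $Y(\eps,n)$ is finite exactly when $\eps>\rho$. The obstruction coming from averaging and \eqref{ford} was pointed out by Cambie (see \cite{Bloom}). We also understand that a proof of $Y(\eps,n)\ll_\eps n$, for fixed $\eps$ and $n\to\infty$, was announced online in 2026. We have not consulted it, and we claim no priority for that qualitative statement. Our main result gives the dependence on $\eps$, uniformly down to the threshold $\rho$.

\begin{theorem}\label{main}
If $2\rho\le\eps\le1/2$, then
\[
\log\frac{Y(\eps,n)}{n}\asymp \eps^{-1/\delta}\Big(\log\frac1\eps\Big)^{-3/(2\delta)}.
\]
If $\rho<\eps<2\rho$, then
\[
\log\frac{Y(\eps,n)}{n}\asymp K+\frac{K\log n}{\log K},\qquad\text{where } K=\log\frac{10\rho}{\eps-\rho}.
\]
\end{theorem}

The first formula comes from an inequality of Brun--Titchmarsh type: up to a constant factor, no interval contains more of $\cB$ than the initial one.

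\begin{theorem}\label{order}
Uniformly for $y\ge16n$ we have
\[
M(y)\asymp yF\big(\min(n,y/n)\big).
\]
Moreover, if $\eta>0$, $n\ge n_0(\eta)$ and $y\ge n^{1+\eta}$, then $N(x,y)\asymp_\eta\rho y$ for every $x$.
\end{theorem}

The second assertion fails for $16n\le y=n^{1+o(1)}$, since then $M(y)/\rho y\to\infty$. It has the following consequence for the multiplication table.

\begin{corollary}
Let $\eta>0$ and let $X$ be large in terms of $\eta$. Every interval $(x,x+y]\subset[X^2/10,X^2/3]$ with $y\ge X^{1+\eta}$ contains $\asymp_\eta yF(X)$ distinct products of two positive integers not exceeding $X$.
\end{corollary}

\begin{proof}
With $n=\lfloor X/2\rfloor$, every element of $\cB$ in the interval is such a product. Conversely, each such product in the interval has a divisor in $[X/10,X]$, a range covered by $O(1)$ intervals $(n',2n')$ with $X/20\le n'\le X$. Apply Theorem \ref{order} to $n$ and to each $n'$.
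\end{proof}

The second formula in Theorem \ref{main} depends on the rate at which $N(x,y)/\rho y$ tends to $1$. This ratio does not tend to $1$ uniformly in $x$ when $y$ is merely required to exceed a fixed power of $n$.

\begin{theorem}\label{fine}
\emph{(a)} If $y=n^u$ with $u\ge2$, then for every $x$
\[
N(x,y)=\rho y\big(1+O(u^{-u/20}+y^{-1/10})\big).
\]
\emph{(b)} There is an absolute constant $c_0>0$ such that, for each integer $k$ with $2\le k\le n^{1/20}$, there are $x$ and $y\in[n^{k/2},(2n)^k]$ satisfying
\[
(-1)^k\big(N(x,y)-\rho y\big)\ge (c_0/k)^{2k}\rho y.
\]
\end{theorem}

Let us describe the proofs. In the interval $[1,tn]$, a divisor near $n$ is paired with a divisor of size at most $t$, and this explains the density $F(t)$ in \eqref{ford}. In a distant interval of the same length there is no such pairing. What survives is that the multiples of each $d\in(n,2n)$ have cofactors forming a run of $\asymp t$ consecutive integers. We can therefore sieve the cofactors by the primes up to a small power of $t$, and these primes alone turn out to force enough overlap between the multiples of different $d$.

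To measure the overlap we use Ford's sets
\[
\sL(a)=\bigcup_{d\mid a}(\log d-\log2,\ \log d),\qquad L(a)=\operatorname{meas}\sL(a).
\]
Thus $a$ has a divisor in $(w,2w)$ if and only if $\log w\in\sL(a)$. Let $X_p$ be independent non-negative integer random variables with $\P(X_p\ge j)=p^{-j}$, and for $R\ge2$ put
\[
A_R=\prod_{p\le R}p^{X_p},\qquad \ell(R)=\E L(A_R).
\]
Comparing the frequency of divisors in one window with an average of $L$ is the local-to-global principle of Ford \cite{Ford,Ford2}. We express it through an independent model, as Eberhard, Ford and Green \cite[Section 3]{EFG} did for permutations. In Section \ref{sec-local} we prove a version that holds in arbitrary intervals.

\begin{proposition}\label{local}
Let $x$ be any integer.

\emph{(a)} If $y\ge16n$ and $t=\min(n,y/n)$, then $N(x,y)\ll y\,\ell(t)/\log t$.

\emph{(b)} If $\eta>0$, $n\ge n_0(\eta)$ and $y\ge n^{1+\eta}$, then $N(x,y)\gg_\eta y\,\ell(n)/\log n$.
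\end{proposition}

Taking $x=0$ and $y=n^2$, and comparing with \eqref{ford}, gives $\ell(n)\asymp F(n)\log n$. Since $\ell$ is positive and non-decreasing, it follows that
\begin{equation}\label{ell}
\ell(R)\asymp F(R)\log R\qquad(R\ge16).
\end{equation}
Theorem \ref{order} now follows from Proposition \ref{local}, \eqref{ell} and \eqref{ford}.

Theorem \ref{fine} is proved in Sections \ref{sec-upper} and \ref{sec-lower}. Part (b) uses Maier's matrix method \cite{Maier}; see Granville and Soundararajan \cite{GS} for a general theory of such irregularities. In both parts the difficulty is to work relative to the small density $\rho$, without losing a power of $\log n$. For (b) we need to know that a positive proportion of $\ell(R)$ comes from integers $a$ for which $L(a)$ is as large as a constant times $\log R$.

\begin{proposition}\label{saturation}
There is an absolute constant $c_1>0$ such that the set $\cA=\{1\le a\le n^{1/4}:L(a)\ge c_1\log n\}$ satisfies $\sum_{a\in\cA}1/a\gg\rho\log n$.
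\end{proposition}

Theorem \ref{main} is deduced in Section \ref{sec-main}. Apart from \eqref{ford}, we use only the fundamental lemma of the sieve and classical estimates for primes.

Two finer questions remain.

\begin{question}
For fixed $\eps$, does $Y(\eps,n)/n$ converge as $n\to\infty$?
\end{question}

\begin{question}
Is there a length $y=n^{1+o(1)}$ for which the lower bound $N(x,y)\gg\rho y$ still holds for every $x$?
\end{question}

\section{An interval sieve and the random model}

Write $V(z)=\prod_{p\le z}(1-1/p)$, so that $V(z)\asymp1/\log z$ for $z\ge2$. A positive integer is \emph{$z$-smooth} if it has no prime factor exceeding $z$. We write $\tau(a)$ for the number of divisors of $a$ and $P^+(a)$ for its largest prime factor, with $P^+(1)=1$.

\begin{lemma}\label{sieve}
Let $J$ be any real interval of length $X$, and let $z\ge2$.

\emph{(a)} For $s\ge1$, the number of integers in $J$ with no prime factor $\le z$ is
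\[
XV(z)\big(1+O(s^{-s/2})\big)+O(z^s).
\]

\emph{(b)} If $X\ge z$, the number of integers in $J$ with no prime factor $<z$ is $O(X/\log z)$.
\end{lemma}

\begin{proof}
The interval contains $X/d+O(1)$ multiples of $d$, so (a) is a case of the fundamental lemma \cite[Theorem 18.11]{Kou}. Part (b) is trivial for $z<4$. Otherwise apply (a) with $s=1$ and with $\sqrt z$ in place of $z$.
\end{proof}

Next we record the elementary properties of $\sL$. We have $\sL(a)\subset(-\log2,\log a)$, and $\sL(ab)$ is the union of the translates $\sL(a)+\log d$ over $d\mid b$. Hence
\begin{equation}\label{Lbasic}
L(a)\le\log(2a),\qquad L(a)\le L(ab)\le\tau(b)L(a).
\end{equation}
Every component of $\sL(a)$ has length at least $\log2$. Therefore the closure of $\sL(a)$ is a union of $O(L(a))$ closed intervals of length $\log2$, and $\sL(a)$ contains $\gg L(a)$ disjoint open intervals of that length. Since $\sum_{v<p<2v}1/p\asymp1/\log v$ for $v\ge2$, we deduce that
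\begin{equation}\label{prime-upper}
\sum_{\substack{p>S\\ \log(w/p)\in\sL(a)}}\frac1p\ll\frac{L(a)}{\log S}\qquad(S\ge2,\ w>0)
\end{equation}
and
\begin{equation}\label{prime-lower}
\sum_{\log(w/p)\in\sL(a)}\frac1p\gg\frac{L(a)}{\log w}\qquad(w\ge2a).
\end{equation}

We shall use Rankin's method twice, in the following form. For $\sigma>0$ let $h_\sigma$ be the non-negative multiplicative function with $h_\sigma(p^j)=p^{(j-1)\sigma}(p^\sigma-1)$ for $j\ge1$, so that
\begin{equation}\label{hdef}
a^\sigma=\sum_{g\mid a}h_\sigma(g).
\end{equation}

\begin{lemma}\label{rankin}
For $R\ge2$ and $0<\sigma\le1/2$,
\[
\sum_{P^+(g)\le R}\frac{\tau(g)h_\sigma(g)}{g}\le\exp(O(R^\sigma)).
\]
\end{lemma}

\begin{proof}
The Euler factor at $p$ is
\[
1+\frac{p^\sigma-1}{p}\sum_{j\ge1}(j+1)p^{-(j-1)(1-\sigma)}=1+O\Big(\frac{p^\sigma-1}{p}\Big).
\]
By convexity $p^\sigma-1\le R^\sigma\log p/\log R$ for $p\le R$, and $\sum_{p\le R}(\log p)/p\ll\log R$.
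\end{proof}

For $R$-smooth $a$ we have $\P(A_R=a)=V(R)/a$. Put $U_R=\log A_R/\log R$. The next lemma plays the role of \cite[Lemmas 3.2 and 3.3]{EFG}.

\begin{lemma}\label{model}
For $2\le S\le R$ we have
\[
\ell(S)\le\ell(R)\ll\frac{\log R}{\log S}\,\ell(S)\qquad\text{and}\qquad \E\big[L(A_R)e^{U_R/3}\big]\ll\ell(R).
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{Lbasic} and independence, since $\E\,\tau(A_R/A_S)=V(S)/V(R)$. For the second, let $g$ be $R$-smooth. Then $\P(g\mid A_R)=1/g$, and conditionally on this event $A_R/g$ has the original law of $A_R$. Thus
\[
\E\big[L(A_R)1_{g\mid A_R}\big]=\frac1g\,\E L(gA_R)\le\frac{\tau(g)}{g}\,\ell(R).
\]
Take $\sigma=1/(3\log R)<1/2$, so that $e^{U_R/3}=A_R^\sigma$, and apply \eqref{hdef} and Lemma \ref{rankin}.
\end{proof}

\section{A local-to-global principle for arbitrary intervals}\label{sec-local}

The upper bound begins with the factorisation used in Shiu's Brun--Titchmarsh theorem \cite{Shiu}. The lower bound uses divisors composed of small primes, which leaves room to sieve the cofactor.

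\begin{proof}[Proof of Proposition \ref{local} (Upper bound)]
Put $T=t^{1/4}\ge2$. By periodicity we may assume that $x>T$. Given $m\in\cB\cap(x,x+y]$, list its prime factors in non-decreasing order, with multiplicity, and let $a$ be the longest initial product not exceeding $T$. Then $m/a$ has no prime factor smaller than
\[
z(a)=\max\big(P^+(a),T/a\big)\in[2,T].
\]
A divisor of $m$ in $(n,2n)$ can be written as $db$ with $d\mid a$ and $b\mid m/a$. Hence $m=abr$, where $\log(n/b)\in\sL(a)$ and neither $b$ nor $r$ has a prime factor smaller than $z(a)$.

Fix $a$ and $b$. As $b<2n$, the integer $r$ lies in an interval of length $y/ab\ge T^3/2\ge z(a)$. By Lemma \ref{sieve}(b) it has $O(y/(ab\log z(a)))$ possible values. Next, the possible values of $b$ lie in $O(L(a))$ intervals $[w,2w]$ with $w\ge n/a\ge z(a)$. By Lemma \ref{sieve}(b) again, each of these contributes $O(1/\log z(a))$ to the sum of $1/b$. Therefore
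\begin{equation}\label{reduction}
N(x,y)\ll y\sum_{a\le T}\frac{L(a)}{a\log^2z(a)}.
\end{equation}

Let $R_j=T^{2^{-j}}$ for $j\ge0$, and consider the $a$ with $R_j^{1/2}<z(a)\le R_j$. If there are any, then $R_j\ge2$. They are $R_j$-smooth and satisfy $a\ge T/R_j=R_j^{2^j-1}$. By Lemma \ref{model}, their contribution to the sum in \eqref{reduction} is at most
\[
\frac{4}{V(R_j)\log^2R_j}\,\E\big[L(A_{R_j})1_{U_{R_j}\ge2^j-1}\big]\ll\frac{\ell(t)}{\log t}\,2^je^{-2^j/3}.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} (Lower bound)]
Fix an absolute constant $s$ so large that the term $O(s^{-s/2})$ in Lemma \ref{sieve}(a) has modulus at most $1/2$. Choose an integer $k=k(\eta)\ge2$ with $k\eta\ge2s+2$, and put $R=n^{1/k}$. We count the integers
\[
m=ap_1\cdots p_kr\in(x,x+y]
\]
for which
\begin{itemize}
\item $a\le R^{1/4}$;
\item $p_1,\dots,p_{k-1}\in(R^{1-1/(4k)},R]$;
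\item $\log(w/p_k)\in\sL(a)$, where $w=n/(p_1\cdots p_{k-1})$;
\item $r$ has no prime factor $\le R^2$.
\end{itemize}
We may assume that $x\ge0$. Put $q=p_1\cdots p_k$. The third condition says that $a$ has a divisor in $(n/q,2n/q)$, so $m\in\cB$. Since $R\le w\le R^{5/4}$ and $w/a<p_k<2w$, all the $p_i$ lie in $(R^{3/4},R^2]$. Thus $m$ determines $a$, $q$ and $r$, and is counted at most $k!$ times.

We have $aq\le2nR^{1/4}\le nR$, so $r$ ranges over an interval of length $y/aq\ge R^{2s+1}$. By Lemma \ref{sieve}(a) with $z=R^2$, there are $\gg y/(aq\log n)$ choices for $r$. By \eqref{prime-lower} the sum of $1/p_k$ is $\gg L(a)/\log n$, and for $i<k$ the sum of $1/p_i$ is $\gg_\eta1$. It follows that
\begin{equation}\label{lower-reduction}
N(x,y)\gg_\eta\frac{y}{\log^2n}\sum_{a\le R^{1/4}}\frac{L(a)}a.
\end{equation}
By Lemma \ref{model} there is an absolute constant $C\ge1$ such that $\E[L(A_S)1_{U_S>C}]\le\ell(S)/2$ for all $S\ge2$. With $S=R^{1/(4C)}$, the sum in \eqref{lower-reduction} is therefore at least
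\[
\frac{\ell(S)}{2V(S)}\gg_\eta\ell(n)\log n,
\]
where we used Lemma \ref{model} once more.
\end{proof}

This also completes the proofs of \eqref{ell} and Theorem \ref{order}.

\section{The upper bound in Theorem \ref{fine}}\label{sec-upper}

In this section we prove part (a). For $2\le u\le8$ it follows from Theorem \ref{order}, so suppose that $u>8$. We may assume that $x\ge0$. Put
\[
R=2n,\qquad W=y^{1/2},\qquad\theta=u^{-u/20}+y^{-1/10},
\]
and let $m_R$ be the largest $R$-smooth divisor of $m$. Then $m\in\cB$ if and only if $m_R\in\cB$. We first dispose of the integers whose smooth part is large. To retain the factor $\rho$, we remove from each of them only factors that are not needed for membership of $\cB$.

\begin{lemma}\label{tail}
The number of $m\in\cB\cap(x,x+y]$ with $m_R>W$ is $O(\theta\rho y)$.
\end{lemma}

\begin{proof}
Let $m$ be such an integer and let $d\in(n,2n)$ divide $m$. The integer $m_R/d$ is $R$-smooth and exceeds $W/R\ge y^{1/4}$. Multiplying its prime factors together one at a time, we find a divisor $f$ of $m_R/d$ with $W/R<f\le W$. For $0<\sigma\le1/2$, \eqref{hdef} gives
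\[
1\le y^{-\sigma/4}\sum_{g\mid f}h_\sigma(g).
\]
For each $g$ here, $d$ divides $m/g$, so $m/g\in\cB$. The number to be estimated is therefore at most
\[
y^{-\sigma/4}\sum_{\substack{g\le W\\P^+(g)\le R}}h_\sigma(g)\,\Big|\cB\cap\Big(\frac xg,\frac{x+y}g\Big]\Big|.
\]
The intervals on the right have length $y/g\ge n^4$. By Theorem \ref{order} and Lemma \ref{rankin}, the whole expression is
\[
\ll\rho y\cdot y^{-\sigma/4}\exp(O(R^\sigma)).
\]
Take $\sigma=\min(1/2,\log u/\log R)$, so that $R^\sigma\le u$. If $\sigma<1/2$, then $y^{-\sigma/4}e^{O(u)}\le u^{-u/8}e^{O(u)}\ll u^{-u/20}$. If $\sigma=1/2$, then $y^{-\sigma/4}e^{O(u)}=y^{-1/8+O(1/\log n)}\le y^{-1/10}$.
\end{proof}

Let $\mathcal S$ be the set of $R$-smooth $a\in\cB$ with $a\le W$. The integers with $m_R=a$ have density $V(R)/a$. Since Lemma \ref{tail} holds for every $x\ge0$, averaging over $x$ gives
\begin{equation}\label{density}
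\sum_{a\in\mathcal S}\frac{V(R)}a=\rho\,(1+O(\theta)).
\end{equation}
For $a\in\mathcal S$, apply Lemma \ref{sieve}(a) with $X=y/a\ge y^{1/2}$, $z=R$ and $z^s=y^{1/4}$. Then $s\ge u/8$, and the number of $m\in(x,x+y]$ with $m_R=a$ is
\[
\frac{yV(R)}a\Big(1+O\big((u/8)^{-u/16}+y^{-1/4}\log R\big)\Big)=\frac{yV(R)}a\,(1+O(\theta)).
\]
Summing over $a$, and using \eqref{density} and Lemma \ref{tail}, we obtain Theorem \ref{fine}(a).

\section{The lower bound in Theorem \ref{fine}}\label{sec-lower}

We begin with Proposition \ref{saturation}. The phenomenon it describes is familiar from the heuristics in \cite{Ford,EFG}, but we can deduce it from \eqref{ell} alone. If $\sL(a)$ is sparse, a new prime factor nearly doubles its measure. If this were the dominant situation, $\ell(R)$ would grow like $\log R$, whereas $\delta>0$.

\begin{lemma}\label{second}
For all sufficiently large $R$ we have $\E L(A_R)^2\gg\ell(R)\log R$.
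\end{lemma}

\begin{proof}
Let $S=R^{1/H}\ge16$, where $H>1$ is a constant to be chosen, and put
\[
\omega_p=\E\operatorname{meas}\big(\sL(A_R)\cap(\sL(A_R)+\log p)\big).
\]
Suppose that $S<p\le R$. Independently of $A_{p-1}$, we have $A_p=A_{p-1}$ with probability $1-1/p$, and $pA_{p-1}\mid A_p$ otherwise. In the latter case $\sL(A_p)$ contains both $\sL(A_{p-1})$ and its translate by $\log p$. As $\sL(A_{p-1})\subset\sL(A_R)$, it follows that
\[
\ell(p)\ge\Big(1+\frac1p\Big)\ell(p-1)-\frac{\omega_p}p.
\]
Iterating this inequality gives
\[
\sum_{S<p\le R}\frac{\omega_p}p\ge\ell(S)-\ell(R)\prod_{S<p\le R}\Big(1+\frac1p\Big)^{-1}.
\]
The product is $O(1/H)$, and $\ell(R)\ll H^{1-\delta}\ell(S)$ by \eqref{ell}. We may therefore fix an absolute constant $H$ for which the right side is at least $\ell(S)/2$. On the other hand, by \eqref{prime-upper},
\[
\sum_{S<p\le R}\frac{\omega_p}p=\E\int_{\sL(A_R)}\sum_{\substack{S<p\le R\\v-\log p\in\sL(A_R)}}\frac1p\,dv\ll\frac{\E L(A_R)^2}{\log S}.
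\]
Thus $\E L(A_R)^2\gg\ell(S)\log S\gg\ell(R)\log R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{saturation}]
Write $L=L(A_R)$ and $U=U_R$, so that $L\le(U+1)\log R$ by \eqref{Lbasic}. For $c,C>0$, the event $L<c\log R$ contributes at most $c\,\ell(R)\log R$ to $\E L^2$. By Lemma \ref{model}, the event $U>C$ contributes at most
\[
\log R\cdot\E\big[L(U+1)1_{U>C}\big]\ll e^{-C/6}\ell(R)\log R.
\]
By Lemma \ref{second}, we can fix absolute constants $c$ and $C$ so that these two contributions total at most $\frac12\E L^2$. Since $L\le(C+1)\log R$ when $U\le C$, we obtain
\[
\P\big(A_R\le R^C,\ L\ge c\log R\big)\gg\frac{\ell(R)}{\log R}\asymp F(R).
\]
Take $R=n^{1/(4C)}$ and $c_1=c/(4C)$, and divide by $V(R)$.
\end{proof}

We shall produce an irregularity by making $x$ divisible by all the primes in a narrow range. The next lemma gives the resulting bias, whose sign is essentially independent of which of these primes matter. For a finite set $\cQ$ of primes, let $e_i(\cQ)$ be the $i$th elementary symmetric function of the numbers $1/p$, $p\in\cQ$. Let $\Phi(y,\cQ)$ count the integers in $[1,y]$ with no prime factor in $\cQ$.

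\begin{lemma}\label{bias}
Let $Z$ be sufficiently large, let $2\le k\le Z^{1/8}$ be an integer, and put $y=\lfloor Z^k\rfloor$. If $\cQ$ is a set of primes in $(Z,Z^{1+1/(2k)}]$ with $e_1(\cQ)\le1/2$, then
\[
(-1)^k\bigg(\prod_{p\in\cQ}\Big(1-\frac1p\Big)-\frac{\Phi(y,\cQ)}y\bigg)\ge\frac{e_k(\cQ)}4-(2Z^{-1/4})^k.
\]
\end{lemma}

\begin{proof}
Write $e_i=e_i(\cQ)$ and $\nu=|\cQ|$. By inclusion--exclusion, the left side is
\[
\frac{(-1)^k}y\sum_q\mu(q)\Big\{\frac yq\Big\},
\]
where $q$ runs over the products of distinct primes of $\cQ$ and the braces denote the fractional part. If $q$ has at least $k$ prime factors, then $q>y$. Since $e_{i+1}\le e_1e_i\le e_i/2$, these terms contribute $e_k-e_{k+1}+\cdots\ge e_k/2$.

The other terms contribute at most $\Sigma/y$ in modulus, where $\Sigma=\sum_{i<k}\binom\nu i$. If $\nu<Z^{3/4}$, then
\[
\frac\Sigma y\le\frac{2(1+\nu)^{k-1}}{Z^k}\le(2Z^{-1/4})^k.
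\]
If $\nu\ge Z^{3/4}$, then $\binom\nu{i-1}/\binom\nu i\le2k/\nu\le1/2$ for $1\le i\le k$. Also $\binom\nu k\le Z^{k+1/2}e_k$. Hence
\[
\frac\Sigma y\le\frac{4k}{\nu y}\binom\nu k\le8kZ^{-1/4}e_k\le\frac{e_k}4.
\]
The lemma follows in either case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}(b)]
For $a\in\cA$, the primes $p$ with $\log(n/p)\in\sL(a)$ lie in $(n^{3/4},2n)$, and by \eqref{prime-lower} their reciprocals have sum $\gg1$. Since $(1+\frac1{2k})^k\ge\frac32$, the interval $(n^{3/4},2n)$ is covered by at most $k$ intervals $(Z,Z^{1+1/(2k)}]$ with $n^{3/4}\le Z<2n$. Given one of these, let $\cP$ be the set of its primes that are less than $2n$, and for any positive integer $a$ put
\[
\cQ(a)=\{p\in\cP:\log(n/p)\in\sL(a)\}.
\]
By Proposition \ref{saturation} and the pigeonhole principle, we can choose $Z$ and a subset $\cA'\subset\cA$ such that
\begin{equation}\label{pigeon}
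\sum_{a\in\cA'}\frac1a\gg\frac{\rho\log n}k,\qquad e_1(\cQ(a))\ge\frac{c_2}k\quad(a\in\cA'),
\end{equation}
where $c_2>0$ is absolute. Put $y=\lfloor Z^k\rfloor\in[n^{k/2},(2n)^k]$. We have $k\le n^{1/20}\le Z^{1/8}$ and $e_1(\cP)\le\log\frac43+o(1)<\frac12$, so Lemma \ref{bias} applies to every subset of $\cP$.

Let $D=\operatorname{lcm}(1,\dots,2n)$ and $P=\prod_{p\in\cP}p$. Since $Z^2>2n$, the integers $P$ and $D'=D/P$ are coprime, and an integer in $(n,2n)$ has at most one prime factor from $\cP$, counted with multiplicity. Consequently, if $a=\gcd(m,D')$, then
\begin{equation}\label{criterion}
m\notin\cB\quad\Longleftrightarrow\quad a\notin\cB\ \text{ and no prime of $\cQ(a)$ divides }m.
\end{equation}
Let $\Gamma$ be the greatest common divisor of $D'$ and a uniformly random residue modulo $D'$. Applying \eqref{criterion} to a uniformly random residue modulo $D$ gives
\[
1-\rho=\E\bigg[1_{\Gamma\notin\cB}\prod_{p\in\cQ(\Gamma)}\Big(1-\frac1p\Big)\bigg].
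\]
Now choose $x$ uniformly among the multiples of $P$ in $[1,D]$. For each $j$, the integer $x+j$ is uniformly distributed modulo $D'$, and a prime of $\cP$ divides $x+j$ exactly when it divides $j$. Summing \eqref{criterion} over $1\le j\le y$ gives
\[
y-\E N(x,y)=\E\big[1_{\Gamma\notin\cB}\,\Phi(y,\cQ(\Gamma))\big].
\]
These two identities and Lemma \ref{bias} imply that
\begin{equation}\label{matrix}
(-1)^k\Big(\frac{\E N(x,y)}y-\rho\Big)\ge\frac14\,\E\big[1_{\Gamma\notin\cB}\,e_k(\cQ(\Gamma))\big]-(2n^{-3/16})^k.
\end{equation}

Each $a\in\cA'$ is at most $n^{1/4}$, so it divides $D'$ and does not lie in $\cB$. Moreover $\P(\Gamma=a)=\varphi(D'/a)/D'\ge V(2n)/a$. Thus $\P(\Gamma\in\cA')\gg\rho/k$ by \eqref{pigeon}. Choosing $k$ distinct primes of $\cQ(a)$ one after another, we also find that
\[
e_k(\cQ(a))\ge\frac1{k!}\Big(\frac{c_2}k-\frac kZ\Big)^k\ge\Big(\frac{c_2}{2k^2}\Big)^k\qquad(a\in\cA').
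\]
Hence the first term on the right of \eqref{matrix} is at least $2\rho(c_0/k)^{2k}$, for a sufficiently small absolute constant $c_0>0$. Finally, as $k\le n^{1/20}$ and $\rho\ge1/\log n$,
\[
\rho(c_0/k)^{2k}\ge\frac{(c_0^2n^{-1/10})^k}{\log n}\ge(2n^{-3/16})^k.
\]
The right side of \eqref{matrix} is therefore at least $\rho(c_0/k)^{2k}$, and some value of $x$ has the required property.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec-main}

Write $Y=Y(\eps,n)$ and $G(\eps)=\eps^{-1/\delta}(\log\frac1\eps)^{-3/(2\delta)}$. We have $G(\eps)\gg1$ on $(0,1/2]$. The function $F$ decreases continuously to $0$ on $[16,\infty)$, and
\begin{equation}\label{invert}
F(t)\asymp\eps\quad\Longrightarrow\quad\log t\asymp G(\eps)\qquad(t\ge16,\ 0<\eps\le1/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (The range $2\rho\le\eps\le1/2$)]
Let $c$ and $C$ be the lower and upper implied constants in the first assertion of Theorem \ref{order}.

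For the upper bound, take the least real $t\ge16$ with $CF(t)\le\eps$. Then $\log t\ll G(\eps)$ by \eqref{invert}. If $t\le n$, then $M(y)\le\eps y$ for every $y\ge tn$, so $Y\le\lceil tn\rceil$. If $t>n$, then Theorem \ref{fine}(a) and the inequality $\eps\ge2\rho$ give $Y\le n^{O(1)}$. In both cases $\log(Y/n)\ll\log t\ll G(\eps)$.

For the lower bound, suppose first that $\eps\le cF(64)$, and define $t\ge64$ by $cF(t)=\eps$. With $y=\lfloor tn/2\rfloor$ we have $M(y)\ge cyF(y/n)>\eps y$. Thus $\log(Y/n)\ge\log(t/2)\gg G(\eps)$. If instead $\eps>cF(64)$, then $G(\eps)\asymp1$. All the integers of $(n,2n)$ lie in $\cB$, so $M(y)\ge n-1>\eps y$ for $y=\lfloor3n/2\rfloor$. Hence $\log(Y/n)\ge\log\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (The range $\rho<\eps<2\rho$)]
Write $\eps=(1+\kappa)\rho$, so that $0<\kappa=10e^{-K}<1$.

Suppose that $y=n^u$ satisfies $\log y\ge C(K+K\log n/\log K)$, where now $C$ is a large constant. Then $u\ge CK/\log K\ge C\sqrt K$, so $u\log u\ge CK/2$. The relative error in Theorem \ref{fine}(a) is thus $O(e^{-CK/40})$, which is at most $\kappa$ when $C$ is large enough. This proves the upper bound.

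For the lower bound, the range already treated and \eqref{invert} give
\[
\log(Y/n)\ge\log\big(Y(2\rho,n)/n\big)\gg G(2\rho)\asymp\log n.
\]
This settles the case of bounded $K$, and shows that $\log(Y/n)\asymp\log Y$. It remains to bound $\log Y$ from below when $K$ is large.

Put $r=\lfloor1/(4\kappa)\rfloor$ and $y=\lfloor r/\rho\rfloor+1$, so that $r<\rho y\le r+\rho$. Since $M(y)$ is an integer and is at least $\rho y$, we have
\[
M(y)\ge r+1>r+\tfrac14+2\rho\ge(1+\kappa)\rho y=\eps y.
\]
Thus $Y>r$, and $\log Y\gg K$. This suffices when $K>n^{1/20}$.

If $K\le n^{1/20}$, let $k$ be the largest even integer not exceeding $K/(10\log K)$. As $K$ is large, we have $2\le k\le n^{1/20}$ and $k/c_0\le K$, whence
\[
(c_0/k)^{2k}\ge e^{-K/5}>\kappa.
\]
Theorem \ref{fine}(b) now supplies $y\ge n^{k/2}$ with $M(y)>\eps y$. Therefore $\log Y\gg K\log n/\log K$, which completes the proof.
\end{proof}

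\begin{thebibliography}{EFG16}

\bibitem[Bes34]{Bes}
A.~S. Besicovitch, \emph{On the density of certain sequences of integers}, Math. Ann. \textbf{110} (1934), 336--341.

\bibitem[Blo]{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#450}, \url{https://www.erdosproblems.com/450}.

\bibitem[EFG16]{EFG}
S.~Eberhard, K.~Ford and B.~Green, \emph{Permutations fixing a $k$-set}, Int. Math. Res. Not. IMRN (2016), no.~21, 6713--6731.

\bibitem[Erd60]{Erdos}
P.~Erd\H{o}s, \emph{An asymptotic inequality in the theory of numbers} (Russian), Vestnik Leningrad. Univ. \textbf{15} (1960), no.~13, 41--49.

\bibitem[EG80]{EG}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem[For08a]{Ford}
K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

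\bibitem[For08b]{Ford2}
K.~Ford, \emph{Integers with a divisor in $(y,2y]$}, Anatomy of integers, CRM Proc. Lecture Notes 46, Amer. Math. Soc., 2008, 65--80.

\bibitem[GS07]{GS}
A.~Granville and K.~Soundararajan, \emph{An uncertainty principle for arithmetic sequences}, Ann. of Math. (2) \textbf{165} (2007), 593--635.

\bibitem[Kou19]{Kou}
D.~Koukoulopoulos, \emph{The distribution of prime numbers}, Graduate Studies in Mathematics 203, Amer. Math. Soc., 2019.

\bibitem[Mai85]{Maier}
H.~Maier, \emph{Primes in short intervals}, Michigan Math. J. \textbf{32} (1985), 221--225.

\bibitem[Shi80]{Shiu}
P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem[Ten84]{Ten}
G.~Tenenbaum, \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e}, Compositio Math. \textbf{51} (1984), 243--263.

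\end{thebibliography}

\end{document}
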